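\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\LG}{\mathfrak{L}_G}
\newcommand{\HG}{\mathcal{H}_G}
\newcommand{\FG}{\mathbb{F}_G}
\newcommand{\FP}{\mathbb{F}_G^+}

\begin{document}

\title{Free semigroupoid algebras, derivations and circumcenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Huang and Ma: if the connected components of a directed graph $G$, of any cardinality, are strongly connected, then each bounded derivation $\delta$ from the tensor algebra $\AG$ into the free semigroupoid algebra $\LG$ is implemented by some $T\in\LG$ with $\|T\|\leq\|\delta\|$.
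The operator and its norm bound come together from the circumcenter of a bounded set in the $\ell^2$-space of the free groupoid of $G$.
Neither the one-vertex case nor a Dixmier approximation theorem is needed.

As an application, we obtain their characterization of the graphs with $H^1(\AG,\LG)=0$ without assuming their conjecture on in-trees.
We also prove that conjecture, with constant $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The {\sl free semigroupoid algebra} of a directed graph is the weak-operator closed algebra generated by the left regular representation of its paths.
Kribs and Power \cite{KP04} began the study of these algebras.
Graphs with one vertex give the non-commutative analytic Toeplitz algebras of Popescu \cite{Pop91} and of Davidson and Pitts \cite{DP99}, and a general structure theory can be found in \cite{DDL19}.

A basic question about an operator algebra is whether its derivations are inner.
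The answer is yes for von Neumann algebras, by Kadison and Sakai \cite{Kad66,Sak66}, and for nest algebras, by Christensen \cite{Chr77}.
Huang, Ma and Wei \cite{HMW24} proved the same for bounded derivations from a non-commutative disc algebra into its weak-operator closure, and Huang and Ma \cite{HM25} then took up general graphs.

Let $G$ be a directed graph with vertex set $\mathcal{V}$ and edge set $\mathcal{E}$, both of arbitrary cardinality.
Each path $p$ acts by left concatenation on the $\ell^2$-space of all paths, as a partial isometry $L_p$.
The norm closure of the span of the $L_p$ is the {\sl tensor algebra} $\AG$, and its weak-operator closure is the free semigroupoid algebra $\LG$.
A {\sl derivation} is a linear map $\delta\colon\AG\to\LG$ with $\delta(AB)=\delta(A)B+A\delta(B)$.
It is {\sl inner} if it equals $\delta_T\colon A\mapsto AT-TA$ for some $T\in\LG$.
The bounded derivations modulo the inner ones form the group $H^1(\AG,\LG)$.
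Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{HM25}.

\begin{theorem}[Theorem \ref{thm main}]\label{thm intro-main}
Let $G$ be a directed graph whose connected components are all strongly connected, and let $\delta\colon\AG\to\LG$ be a bounded derivation.
Then $\delta=\delta_T$ for some $T\in\LG$ with $\|T\|\leq\|\delta\|$.
\end{theorem}

The only earlier proof known to us is that of \cite{HM25}.
It starts from the one-vertex theorem of \cite{HMW24} and reaches finite graphs by induction along a closed path.
The norm bound, which is needed for infinite graphs, is obtained afterwards from a description of the center of $\LG$ and a weak Dixmier approximation theorem, with circle graphs treated separately.

We replace all of these steps by one fixed point argument.
When $G$ has one vertex, the equation $\delta(L_p)=L_pT-TL_p$ says that the Fourier series of $T$ is fixed by the map
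\begin{equation*}
  \zeta\mapsto p^{-1}\big(\zeta p+\widehat{\delta(L_p)}\big).
\end{equation*}
On the $\ell^2$-space of the free {\sl group}, these maps form a semigroup of isometries.
The orbit of $0$ is bounded, so its circumcenter is a fixed point.
The circumcenter is a limit of averages of the series $p^{-1}\widehat{\delta(L_p)}$, which gives the norm bound.
It is also a limit of averages of the series $-\widehat{\delta(L_p)}p^{-1}$, and comparing the two descriptions is the main step in showing that it involves no inverse letters.
With several vertices, one uses signed permutation matrices of paths in place of $p$.

Fixed point methods for derivations go back at least to Johnson and Ringrose \cite{JR69}, and Bader, Gelander and Monod \cite{BGM12} used Chebyshev centers for derivations of group algebras.
The circumcenter argument in Hilbert space is classical; see \cite[Section 2.2]{BHV08} for groups, and \cite{LLPV03} for isometries that map a set into itself.
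From \cite{HM25} we keep the use of the operators $U^*\delta(U)$, for isometries $U$ built from paths, and the final limit over finite sets of vertices.
The new ingredients are the passage to the free groupoid and the argument that leads back to paths.
No result of \cite{HM25} or \cite{HMW24} is assumed.

For an arbitrary graph, the same proof implements $\delta$ on all vertices and on all edges that lie on closed paths.
This leads quickly to the full classification, whose terms are explained in Definition \ref{def fruit}.

\begin{theorem}[Propositions \ref{prop sufficient}, \ref{prop converse} and \ref{prop alternating}]\label{thm intro-fruit}
For a directed graph $G$, we have $H^1(\AG,\LG)=0$ if and only if those connected components of $G$ that are not strongly connected are generalized fruit trees with uniformly bounded alternating numbers.
\end{theorem}

Huang and Ma proved the necessity, and our proof of that direction is a condensed form of theirs.
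They proved the sufficiency for finite graphs, and in general assuming a conjecture on in-trees; see \cite[Conjecture 1.3 and Theorem 1.4]{HM25}.
We do not need the conjecture, but we verify it in Proposition \ref{prop in-tree}.

Section \ref{sec pre} fixes notation and proves two standard lemmas.
Section \ref{sec SC} contains the proof of Theorem \ref{thm intro-main}.
Section \ref{sec fruit}, which plays no part in that proof, treats Theorem \ref{thm intro-fruit} and in-trees.

\section{Preliminaries}\label{sec pre}

\subsection{Free semigroupoids and free groupoids}
An edge $e$ goes from $s(e)$ to $r(e)$.
A {\sl path} is either a vertex or a word $p=e_1\cdots e_n$ in the edges with $s(e_j)=r(e_{j+1})$.
The latter has source $s(p)=s(e_n)$, range $r(p)=r(e_1)$ and length $\ell(p)=n$.
We write $\FP$ for the set of paths.
A {\sl circle} is a closed path of positive length.

Call a path $p$ {\sl recurrent} if some path leads from $r(p)$ back to $s(p)$.
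Vertices are recurrent, and so are products and subpaths of recurrent paths.
A graph is {\sl strongly connected} if each vertex can be reached from every other by a path.
Thus, under the hypothesis of Theorem \ref{thm intro-main}, all paths are recurrent.

Adjoin to each edge $e$ a formal inverse $e^{-1}$ going from $r(e)$ to $s(e)$.
The {\sl free groupoid} $\FG\supseteq\FP$ consists of the vertices and the composable words in the letters $e^{\pm1}$ in which no letter is adjacent to its inverse.
When $s(x)=r(y)$, the product $xy$ is formed by concatenating and cancelling.
For paths $p$ and $q$, the inverse letters of the reduced word $p^{-1}q$ stand to the left of its other letters, and those of $qp^{-1}$ stand to the right.
A word of both forms cannot contain both kinds of letters, so
\begin{equation}\label{equ words}
  (\FP)^{-1}\FP\cap\FP(\FP)^{-1}=\FP\cup(\FP)^{-1}.
\end{equation}

We write a function $\varphi$ on $\FG$ as a formal series $\sum_x\varphi(x)x$.
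For a path $p$, put $p\varphi=\sum_x\varphi(x)px$ and $\varphi p=\sum_x\varphi(x)xp$, where undefined products count as zero.
Functions on subsets of $\FG$ are extended by zero.

\subsection{Free semigroupoid algebras}
Let $\{\xi_q\}$ be the standard basis of $\HG=\ell^2(\FP)$.
By definition, $L_p\xi_q=\xi_{pq}$ if $s(p)=r(q)$, and $L_p\xi_q=0$ otherwise.
For $F\subseteq\mathcal{V}$, let $L_F$ be the projection $\sum_{v\in F}L_v$.
The {\sl Fourier series} of $A\in\LG$ is the function $\widehat{A}(p)=\langle A\xi_{s(p)},\xi_p\rangle$ on $\FP$.
By Bessel's inequality,
\begin{equation}\label{equ bessel}
  \sum_{s(p)=v}|\widehat{A}(p)|^2\leq\|A\|^2\qquad(v\in\mathcal{V}).
\end{equation}
We say that a function $\varphi$ on $\FG$ is a {\sl symbol} of $T\in B(\HG)$ if
\begin{equation*}
  \langle T\xi_p,\xi_q\rangle=\varphi(qp^{-1})\qquad(p,q\in\FP),
\end{equation*}
where the right side means $0$ if $s(p)\ne s(q)$.
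A symbol determines its operator.
The following facts are standard (compare \cite{DP99,KP04}), and we include the proof to cover uncountable graphs.

\begin{lemma}\label{lem symbol}
Let $G$ be a directed graph.
\begin{enumerate}[(i)]
\item If $A\in\LG$, then $\widehat{A}$ is a symbol of $A$. Moreover, $\widehat{L_pA}=p\widehat{A}$ and $\widehat{AL_p}=\widehat{A}p$ for every path $p$.
\item If $T\in B(\HG)$ has a symbol $\varphi\in\ell^2(\FP)$, then $T\in\LG$ and $\widehat{T}=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identities hold when $A=L_w$ for a path $w$.
Entry by entry, they are linear and weak-operator continuous in $A$.

(ii) For $|z|=1$, define a unitary by $W_z\xi_p=z^{\ell(p)}\xi_p$.
Comparing matrix entries, we see that the $n$-th Fourier coefficient of the weakly continuous function $z\mapsto W_zTW_z^*$ is $\sum_{\ell(p)=n}\varphi(p)L_p$, which is zero for $n<0$.
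This sum converges in norm because its terms have orthogonal ranges.
Hence the Fej\'er means at $z=1$ lie in $\LG$, and they converge weakly to $T$.
The equality $\widehat{T}=\varphi$ follows from the definitions.
\end{proof}

\subsection{Circumcenters}
We use the classical circumcenter argument in the following form.

\begin{lemma}\label{lem center}
Let $\Sigma$ be a nonempty semigroup of bijective affine isometries of a Hilbert space, and suppose that $X=\{\alpha(0)\colon\alpha\in\Sigma\}$ is bounded.
Then $\Sigma$ has a unique common fixed point $\eta$ of least norm.
It lies in the closed convex hull of $X$, and also in that of $\{\alpha^{-1}(0)\colon\alpha\in\Sigma\}$.
\end{lemma}

\begin{proof}
Put $\rho(\zeta)=\sup_{x\in X}\|\zeta-x\|$.
The parallelogram law gives
\begin{equation*}
  \rho\big(\tfrac12(\zeta+\zeta')\big)^2+\tfrac14\|\zeta-\zeta'\|^2
  \leq\tfrac12\big(\rho(\zeta)^2+\rho(\zeta')^2\big).
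\end{equation*}
So minimizing sequences are Cauchy, and $\rho$ has a unique minimizer $\eta$.
The nearest point projection onto the closed convex hull of $X$ does not increase $\rho$, so $\eta$ lies in this hull.
For $\alpha\in\Sigma$, the inclusion $\alpha(X)\subseteq X$ gives $\rho(\alpha^{-1}(\eta))\leq\rho(\eta)$, and hence $\alpha(\eta)=\eta$.
Every common fixed point $\zeta$ has $\rho(\zeta)=\sup_\alpha\|\alpha(\zeta)-\alpha(0)\|=\|\zeta\|$, so $\eta$ is the unique one of least norm.

The semigroup $\Sigma^{-1}$ has the same fixed points, and $\|\alpha^{-1}(0)\|=\|\alpha(0)\|$.
The above argument therefore applies to $\Sigma^{-1}$ and produces the same $\eta$.
\end{proof}

\section{Derivations and strongly connected graphs}\label{sec SC}

This section proves Theorem \ref{thm intro-main}.
We first implement the compression of a derivation to finitely many vertices.

\begin{proposition}\label{prop finite}
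Let $G$ be a directed graph, $\delta\colon\AG\to\LG$ a bounded derivation, and $F$ a nonempty finite set of vertices.
Let $\mathcal{R}$ be the set of recurrent paths with both ends in $F$.
Then there is $T\in\LG$ with $\|T\|\leq\|\delta\|$ such that
\begin{equation*}
  L_F\delta(L_p)L_F=L_pT-TL_p\qquad(p\in\mathcal{R}).
\end{equation*}
\end{proposition}

\begin{proof}
Consider the algebra $\mathscr{A}=\mathrm{span}\{L_p\colon p\in\mathcal{R}\}$ and the Hilbert space
\begin{equation*}
  \mathcal{K}=\ell^2(\{x\in\FG\colon r(x),s(x)\in F\}).
\end{equation*}
Letting $L_p$ act as multiplication by $p$ makes $\mathcal{K}$ an $\mathscr{A}$-bimodule.
For $A\in\mathscr{A}$, let $D(A)$ be the Fourier series of $L_F\delta(A)L_F$.
By Lemma \ref{lem symbol}(i) and \eqref{equ bessel}, $D\colon\mathscr{A}\to\mathcal{K}$ is a derivation with $\|D(A)\|_2\leq|F|^{1/2}\|\delta\|\|A\|$.
Its values are supported on $\FP$.

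\smallskip
{\bf Step I.}
We find $\eta\in\mathcal{K}$ such that
\begin{equation}\label{equ implement}
  D(L_p)=p\eta-\eta p\qquad(p\in\mathcal{R}).
\end{equation}
Let $\mathscr{S}$ be the set of all operators
\begin{equation*}
  U=\sum_{v\in F}\varepsilon_vL_{p_v},
\end{equation*}
where $\varepsilon_v=\pm1$, $p_v\in\mathcal{R}$, $s(p_v)=v$, and $v\mapsto r(p_v)$ is a permutation of $F$.
This is a semigroup, and $U^*U=L_F$ for $U\in\mathscr{S}$.
It spans $\mathscr{A}$.
Indeed, let $p\in\mathcal{R}$ go from $v$ to $w$.
If $v=w$, then $L_{F\setminus\{v\}}\pm L_p\in\mathscr{S}$.
If $v\ne w$, then $L_{F\setminus\{v,w\}}+L_q\pm L_p\in\mathscr{S}$ for any path $q$ from $w$ to $v$.

Left and right multiplication by $U\in\mathscr{S}$ permute the basis of $\mathcal{K}$ up to signs, so they are unitary.
Denote their inverses by $\zeta\mapsto U^{-1}\zeta$ and $\zeta\mapsto\zeta U^{-1}$.
The formula
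\begin{equation*}
  \alpha_U(\zeta)=U^{-1}\big(\zeta U+D(U)\big)
\end{equation*}
defines a bijective affine isometry of $\mathcal{K}$ with $\|\alpha_U(0)\|_2\leq|F|^{1/2}\|\delta\|$.
The Leibniz rule gives $\alpha_V\circ\alpha_U=\alpha_{UV}$.
Since $\mathscr{S}$ spans $\mathscr{A}$, the common fixed points of the $\alpha_U$ are exactly the solutions of \eqref{equ implement}.
Let $\eta$ be the solution of least norm, given by Lemma \ref{lem center}.

\smallskip
{\bf Step II.}
We show that $\eta$ is supported on $\FP$.
The vectors
\begin{equation*}
  \alpha_U(0)=U^{-1}D(U)\quad\text{and}\quad\alpha_U^{-1}(0)=-D(U)U^{-1}
\end{equation*}
are supported on $(\FP)^{-1}\FP$ and $\FP(\FP)^{-1}$, respectively.
By Lemma \ref{lem center} and \eqref{equ words}, we can write $\eta=\eta_++\eta_-$, where $\eta_+$ is supported on $\FP$ and
\begin{equation*}
  \eta_-=\sum_c\eta(c^{-1})c^{-1},
\end{equation*}
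the sum being over paths $c$ of positive length with both ends in $F$.
By \eqref{equ implement}, the commutator $p\eta_--\eta_-p$ is supported on $\FP$ for every $p\in\mathcal{R}$.
So it is zero as soon as it vanishes on $\FP$.

It does vanish on $\FP$ when $p$ is a vertex.
Hence $\eta_-$ commutes with the vertices, which means that only circles $c$ contribute to the sum.
Next let $p\in\mathcal{R}$ have positive length and no interior vertex in $F$.
If $pc^{-1}$ or $c^{-1}p$ is a path, then $c$ is a subpath of $p$, and this forces $c=p$.
In that case $p$ is a circle at some vertex $v$, and $p\eta_-$ and $\eta_-p$ both restrict to $\eta(p^{-1})v$ on $\FP$.
So the commutator is again zero.

Every path in $\mathcal{R}$ is a product of paths of these two kinds, and thus commutes with $\eta_-$.
Therefore $\eta_+$ also solves \eqref{equ implement}, and $\eta=\eta_+$ by minimality of the norm.

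\smallskip
{\bf Step III.}
We show that $\eta$ is the Fourier series of the required operator.
For $U\in\mathscr{S}$, the operator $T_U=U^*L_F\delta(U)L_F$ has norm at most $\|\delta\|$, and $\alpha_U(0)$ is a symbol of it.
Indeed, if $p,q\in\FP$ and $v=r(q)\in F$, then
\begin{equation*}
  \langle T_U\xi_p,\xi_q\rangle
  =\varepsilon_v\langle L_F\delta(U)L_F\xi_p,\xi_{p_vq}\rangle
  =\varepsilon_vD(U)(p_vqp^{-1})
  =\alpha_U(0)(qp^{-1}),
\end{equation*}
and the first and last terms both vanish if $r(q)\notin F$.

By Lemma \ref{lem center}, a sequence of convex combinations of the vectors $\alpha_U(0)$ converges to $\eta$.
The same combinations of the $T_U$ are bounded by $\|\delta\|$ and converge entrywise.
So they converge weakly to an operator $T$ with symbol $\eta$ and $\|T\|\leq\|\delta\|$.
By Step II and Lemma \ref{lem symbol}(ii), we have $T\in\LG$ and $\widehat{T}=\eta$.
Now \eqref{equ implement} says that $L_F\delta(L_p)L_F$ and $L_pT-TL_p$ have the same Fourier series, so they are equal.
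\end{proof}

Letting $F$ grow gives Theorem \ref{thm intro-main}, in a slightly stronger form.

\begin{theorem}\label{thm main}
Let $G$ be a directed graph and $\delta\colon\AG\to\LG$ a bounded derivation.
Then there is $T\in\LG$ with $\|T\|\leq\|\delta\|$ such that $\delta(L_p)=\delta_T(L_p)$ for every recurrent path $p$.
If all connected components of $G$ are strongly connected, then $\delta=\delta_T$.
\end{theorem}

\begin{proof}
Proposition \ref{prop finite} provides a net $(T_F)$ in the ball of radius $\|\delta\|$ of $\LG$.
This ball is weak-operator compact, so the net has a cluster point $T$ in it.
For a recurrent path $p$, we have $L_F\delta(L_p)L_F=L_pT_F-T_FL_p$ once $F$ contains the ends of $p$.
Since $L_F\to I$ strongly, it follows that $\delta(L_p)=\delta_T(L_p)$.
Under the last hypothesis every path is recurrent, and $\delta=\delta_T$ by linearity and continuity.
\end{proof}

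\section{Derivations and generalized fruit trees}\label{sec fruit}

This section derives Theorem \ref{thm intro-fruit} from Theorem \ref{thm main} and then settles the conjecture on in-trees.

\subsection{Fruit trees}
A {\sl polygon} is a cycle of the underlying undirected multigraph, loops included.
A {\sl line} is a finite undirected path with distinct vertices.
A {\sl circle graph} is a graph consisting of a single directed cycle.
The following notions come from \cite{HM25}; the first is stated in an equivalent form.

\begin{definition}\label{def fruit}
A {\sl generalized fruit tree} is a directed graph with at least two vertices that is built as follows.
Take a nonempty connected graph without polygons, the {\sl trunk}, and a possibly empty family of disjoint circle graphs, the {\sl fruits}.
Join each fruit to the trunk by one edge in either direction, its {\sl stem}.

An interior vertex of a line is {\sl alternating} if the two edges of the line at that vertex both enter it or both leave it.
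The {\sl alternating number} of a graph is the supremum, over its lines, of the number of alternating vertices.
\end{definition}

\begin{proposition}\label{prop sufficient}
Let $N<\infty$, and suppose that each connected component of $G$ is either strongly connected or a generalized fruit tree with alternating number at most $N$.
Then $H^1(\AG,\LG)=0$.
\end{proposition}

\begin{proof}
Let $\delta$ be a bounded derivation.
By Theorem \ref{thm main}, we may assume that $\delta(L_p)=0$ for all recurrent $p$.
In particular, $\delta(L_e)=L_{r(e)}\delta(L_e)L_{s(e)}$ for every edge $e$.

Let $e$ be the stem of a fruit $C$, meeting it at $v$.
For each vertex $w$ of $C$, let $c_w$ be the shortest circle at $w$, and put $c=c_v$.
The Fourier series of $\delta(L_e)$ has the form $\sum_{n\geq0}\beta_nec^n$ if $s(e)=v$, and $\sum_{n\geq0}\beta_nc^ne$ if $r(e)=v$.
Put $f(z)=\sum_n\beta_nz^n$.
For a polynomial $g$, the norm of $fg$ in the Hardy space $H^2$ is
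\begin{equation*}
  \|fg\|_2=
  \begin{cases}
    \|\delta(L_e)g(L_c)\xi_v\|, & \text{if } s(e)=v,\\
    \|\delta(g(L_c)L_e)\xi_{s(e)}\|, & \text{if } r(e)=v.
  \end{cases}
\end{equation*}
In the second case the operators $L_{c^ne}$ have orthogonal ranges, so $\|g(L_c)L_e\|\leq\|g\|_2$.
Thus $\|fg\|_2\leq\|\delta\|\|g\|_2$ in both cases, and hence $\|f\|_\infty\leq\|\delta\|$.

The operator $Z=\sum_wL_{c_w}$ is a unilateral shift on the range of $\sum_wL_w$.
Form $f(Z)$ on this subspace and extend it by zero.
Then $f(Z)\in\LG$, $\|f(Z)\|\leq\|\delta\|$, and $f(Z)$ commutes with $L_x$ for every vertex or edge $x\ne e$.
Put $T_C=f(Z)$ if $s(e)=v$ and $T_C=-f(Z)$ if $r(e)=v$, so that $\delta_{T_C}(L_e)=\delta(L_e)$.
The operators $T_C$ act on mutually orthogonal subspaces, so $\sum_CT_C$ converges strongly in $\LG$.
After subtracting the corresponding inner derivation, we may assume that $\delta$ also vanishes on the stems.

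A trunk edge is the only path between its ends.
So now $\delta(L_e)=\lambda_eL_e$ for every edge $e$, with $\lambda_e=0$ outside the trunks.
Since trunks have no polygons, there are scalars $t_v$ with $t_{s(e)}-t_{r(e)}=\lambda_e$ for all $e$, and with $t_v=0$ at one chosen vertex of each component.
They vanish on the components that are strongly connected.
For every path $p$ we have $\delta(L_p)=(t_{s(p)}-t_{r(p)})L_p$, whence $|t_{s(p)}-t_{r(p)}|\leq\|\delta\|$.
Any two vertices of one of the fruit trees are joined by a line made of at most $N+1$ directed paths.
Therefore $|t_v|\leq(N+1)\|\delta\|$ for all $v$, and $\sum_vt_vL_v\in\LG$ implements $\delta$.
\end{proof}

\subsection{The converse}
We use the test derivations of \cite[Sections 6.2 and 6.3]{HM25}.
Writing them as commutators shows at once that they are bounded.

\begin{lemma}\label{lem test}
Let $E$ be a set of edges such that every path has at most one letter from $E$, counted with multiplicity.
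For $e\in E$, let $a_e$ and $b_e$ be closed paths, possibly of length zero, at $r(e)$ and $s(e)$.
Then there is a derivation $\delta\colon\AG\to\AG$ with $\|\delta\|\leq2$ such that $\delta(L_e)=L_{a_eeb_e}$ for $e\in E$, and $\delta(L_x)=0$ for every vertex or edge $x\notin E$.
\end{lemma}

\begin{proof}
Define a partial isometry $W$ by $W\xi_{peq}=\xi_{pa_eeb_eq}$ for $e\in E$, and $W\xi_q=0$ if $q$ has no letter from $E$.
It commutes with $L_x$ for every vertex or edge $x\notin E$.
For $e\in E$, we have $WL_e=L_{a_eeb_e}$ and $L_eW=0$.
Take $\delta(A)=WA-AW$.
\end{proof}

Suppose such a derivation equals $\delta_T$ with $T\in\LG$.
Then $T$ commutes with each $L_v$, so $\widehat{T}=\sum_v\tau_v$, where $\tau_v$ is supported on closed paths at $v$.
Thus
\begin{equation}\label{equ tau}
  \widehat{\delta(L_p)}=p\tau_{s(p)}-\tau_{r(p)}p\qquad(p\in\FP).
\end{equation}
With $t_v=\widehat{T}(v)$, the coefficient of $p$ in this series is $t_{s(p)}-t_{r(p)}$.

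\begin{proposition}\label{prop converse}
If $H^1(\AG,\LG)=0$, then each connected component of $G$ is strongly connected or a generalized fruit tree.
\end{proposition}

\begin{proof}
Let $e$ be a non-recurrent edge.
It occurs at most once in any path, so the paths $aeb$ are distinct for distinct pairs $a,b$ of closed paths at $r(e),s(e)$.
Apply Lemma \ref{lem test} with $E=\{e\}$ and such a pair.
Then \eqref{equ tau} gives
\begin{equation}\label{equ aeb}
  aeb=e\tau_{s(e)}-\tau_{r(e)}e.
\end{equation}
We make three choices of $a$ and $b$.

(i) Let $a$ and $b$ be vertices.
Then $t_v$ changes across $e$ and across no other edge.
So $e$ lies on no polygon.

(ii) If $a$ and $b$ are both circles, then \eqref{equ aeb} cannot hold.
So at most one end of $e$ lies on a circle.

(iii) Suppose that $v=r(e)$ lies on a circle, and let $C$ be the maximal strongly connected subgraph containing $v$.
Let $a$ be a shortest circle at $v$ and $b=s(e)$.
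Then \eqref{equ aeb} gives $\tau_v=t_vv-a$.
For each circle $c$ at $v$, \eqref{equ tau} yields $ca=ac$, so $c=a$ if $v$ is not an interior vertex of $c$.
Hence every circle at $v$ is a power of $a$, and $C$ is a circle graph.
If $p$ is a path in $C$ from $w$ to $v$, then $p\tau_w=\tau_vp=t_vp-ap$, so $\tau_w\notin\mathbb{C}w$.
On the other hand, \eqref{equ tau} for a non-recurrent edge other than $e$ forces $\tau_w\in\mathbb{C}w$ at both of its ends $w$.
So $e$ is the only edge joining $C$ to the rest of $G$.
If instead $s(e)$ lies on a circle, the same conclusions follow by exchanging the roles of $a$ and $b$ and reversing $p$.

Now consider a connected component that is not strongly connected.
Each of its maximal strongly connected subgraphs meets a non-recurrent edge.
By (ii) and (iii), those that contain a circle are circle graphs, each attached by a single edge to a vertex lying on no circle.
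Deleting them leaves a nonempty connected graph, which has no polygon by (i).
\end{proof}

\begin{proposition}\label{prop alternating}
If $H^1(\AG,\LG)=0$, then the components of $G$ that are generalized fruit trees have uniformly bounded alternating numbers.
\end{proposition}

\begin{proof}
By the open mapping theorem, there is $M$ such that every bounded derivation $\delta$ equals $\delta_T$ for some $T\in\LG$ with $\|T\|\leq M\|\delta\|$.
A line in a generalized fruit tree can use fruit edges only in an initial and a final segment, each of which is directed.
Deleting these segments loses at most two alternating vertices.
So it suffices to consider a line made of trunk edges and stems, with $k$ alternating vertices.

Of its $k+1$ maximal directed segments, at least half point the same way along the line.
Form $E$ by choosing one edge from each of these.
Every edge of the line disconnects the component when removed, and between any two edges of $E$ lies an edge pointing the opposite way.
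Hence no path uses $E$ twice.
Apply Lemma \ref{lem test} with all $a_e,b_e$ of length zero, and implement the resulting derivation by $T$ with $\|T\|\leq2M$.
Along the line, traversed in the direction of $E$, the number $t_v$ drops by $1$ at each edge of $E$ and is otherwise constant.
Since $|t_v|\leq\|T\|$, we get $(k+1)/2\leq|E|\leq4M$.
\end{proof}

This completes the proof of Theorem \ref{thm intro-fruit}.

\subsection{In-trees}
An {\sl in-tree} is a finite connected graph without polygons in which every vertex has a path to a fixed vertex $o$.
The next result proves \cite[Conjecture 1.3]{HM25} with constant $1$.
The argument is a row version of the column argument used for out-trees in \cite[Section 6.5]{HM25}.

\begin{proposition}\label{prop in-tree}
If $G$ is an in-tree, then every derivation $\delta$ on $\AG$ equals $\delta_T$ for some $T\in\AG$ with $\|T\|\leq\|\delta\|$.
\end{proposition}

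\begin{proof}
The algebra $\AG=\LG$ is finite-dimensional, so $\delta=\delta_T$ by Proposition \ref{prop sufficient}.
No edge leaves $o$, so after subtracting a scalar from $T$ we have $TL_o=0$.
The space $\HG$ is the direct sum of the subspaces $\mathcal{H}_v=\mathrm{span}\{\xi_q\colon s(q)=v\}$, which reduce $T$.
It therefore suffices to estimate $Tx$ for $x\in\mathcal{H}_v$.

Write $Tx=\sum_{s(q)=v}y_q\xi_q$, and let $p$ be the unique path from $v$ to $o$.
Each $q$ in the sum satisfies $p=q'q$ for a unique path $q'$, and these paths $q'$ have distinct sources.
Hence $A=\sum_q\overline{y_q}L_{q'}$ satisfies $AA^*=\sum_q|y_q|^2L_{q'}L_{q'}^*$, so that $\|A\|\leq\|Tx\|$.
Since $TA=TL_oA=0$, we have
\begin{equation*}
  \delta(A)x=ATx=\|Tx\|^2\xi_p.
\end{equation*}
Thus $\|Tx\|^2\leq\|\delta\|\|Tx\|\|x\|$, and $\|T\|\leq\|\delta\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM12}
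U. Bader, T. Gelander and N. Monod,
{\it A fixed point theorem for $L^1$ spaces},
Invent. Math. {\bf 189} (2012), 143--148.

\bibitem{BHV08}
B. Bekka, P. de la Harpe and A. Valette,
{\it Kazhdan's Property (T)},
Cambridge University Press, 2008.

\bibitem{Chr77}
E. Christensen,
{\it Derivations of nest algebras},
Math. Ann. {\bf 229} (1977), 155--161.

\bibitem{DDL19}
K. R. Davidson, A. Dor-On and B. Li,
{\it Structure of free semigroupoid algebras},
J. Funct. Anal. {\bf 277} (2019), 3283--3350.

\bibitem{DP99}
K. R. Davidson and D. R. Pitts,
{\it Invariant subspaces and hyper-reflexivity for free semigroup algebras},
Proc. London Math. Soc. {\bf 78} (1999), 401--430.

\bibitem{HM25}
L. Huang and M. Ma,
{\it Free semigroupoid algebras and the first cohomology groups},
arXiv:2507.22508 (2025).

\bibitem{HMW24}
L. Huang, M. Ma and X. Wei,
{\it Hochschild cohomology for free semigroup algebras},
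arXiv:2407.14729 (2024).

\bibitem{JR69}
B. E. Johnson and J. R. Ringrose,
{\it Derivations of operator algebras and discrete group algebras},
Bull. London Math. Soc. {\bf 1} (1969), 70--74.

\bibitem{Kad66}
R. V. Kadison,
{\it Derivations of operator algebras},
Ann. of Math. {\bf 83} (1966), 280--293.

\bibitem{KP04}
D. W. Kribs and S. C. Power,
{\it Free semigroupoid algebras},
J. Ramanujan Math. Soc. {\bf 19} (2004), 117--159.

\bibitem{LLPV03}
T.-C. Lim, P.-K. Lin, C. Petalas and T. Vidalis,
{\it Fixed points of isometries on weakly compact convex sets},
J. Math. Anal. Appl. {\bf 282} (2003), 1--7.

\bibitem{Pop91}
G. Popescu,
{\it Von Neumann inequality for $(B(\mathcal{H})^n)_1$},
Math. Scand. {\bf 68} (1991), 292--304.

\bibitem{Sak66}
S. Sakai,
{\it Derivations of $W^*$-algebras},
Ann. of Math. {\bf 83} (1966), 273--279.

\end{thebibliography}

\end{document}
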